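# The four-basis theorem for Hopf monoids, without commutativity or strong linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg proved that a connected Hopf monoid in species has analogues of the bases $m,p,e,h$ of symmetric functions if it is finite-dimensional, commutative, cocommutative and strongly linearized. We extend this to every cocommutative connected Hopf monoid that has a basis closed under products, and show that both remaining hypotheses are necessary. We classify these Hopf monoids up to isomorphism by a decorated graph. We also describe all strongly linearized Hopf monoids, with no commutativity or cocommutativity assumption. Finally, we prove that the symmetric functions in noncommuting variables have no equivariant Schur basis, indexed by set partitions, with nonnegative structure constants.

## 1. Introduction

### 1.1 Setting

Let $\mathbb K$ be a field of characteristic zero. A *Hopf monoid* $H$ always means a connected Hopf monoid in $\mathbb K$-vector species [AM1]. We write $xy$ for the product $\nabla_{S,T}(x\otimes y)$, and $\Delta_{S,T}$ for the coproduct.

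A *basis* $P$ of $H$ consists of bases $P[I]$ of the spaces $H[I]$, preserved by relabelling, with $P[\varnothing]=\{1\}$. Families $(x_\lambda)$ indexed by $P$ are required to commute with relabelling. Define structure constants by
$$\Delta_{S,T}(\gamma)=\sum_{\alpha\in P[S],\ \beta\in P[T]}d^\gamma_{\alpha\beta}\,\alpha\otimes\beta .$$
We use three successively stronger conditions on $P$.

* $P$ is *multiplicative* if it is closed under products. An *atom* is then an element of $P$ other than $1$ that is not a product of two such elements. We write $Q$ for the species of atoms.
* $P$ is *linearized* if, in addition, each $\Delta_{S,T}(\gamma)$ is a single tensor $\alpha\otimes\beta$ of basis elements.
* $P$ is *strongly linearized* if, in addition, $\alpha$ and $\beta$ are atoms whenever $\gamma$ is an atom and $S,T\ne\varnothing$.

### 1.2 Known results

Numbering in [M1] and [M2] refers to the December 2013 arXiv versions.

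**Marberg's theorem** [M1, Theorem 4.7]. *Suppose $H$ is finite-dimensional, commutative and cocommutative, and $P$ is a strongly linearized basis. Then $H$ has bases $m,p,e,h$ indexed by $P$, defined by Möbius inversion, such that*

* *$x_\alpha x_\beta=x_{\alpha\beta}$ for $x=p,e,h$, and $m_\alpha m_\beta=\sum_\gamma d^\gamma_{\alpha\beta}m_\gamma$;*
* *$\Delta_{S,T}(x_\gamma)=\sum d^\gamma_{\alpha\beta}\,x_\alpha\otimes x_\beta$ for $x=e,h$;*
* *for $x=m,p$, the coproduct $\Delta_{S,T}(x_\lambda)$ is $x_\alpha\otimes x_\beta$ if $\lambda=\alpha\beta$ with $\alpha\in P[S]$ and $\beta\in P[T]$, and is $0$ otherwise.*

Marberg also showed that a commutative strongly linearized Hopf monoid is the free commutative Hopf monoid on its comonoid of atoms [M1, Theorem 4.3].

The following parts of this picture are known more generally.

* **Commutative case.** A commutative and cocommutative Hopf monoid is free commutative on its primitive elements. This is the Leray–Samelson theorem for species; see [St] and [AM3, Chapter 13]. When such a Hopf monoid is finite-dimensional and linearized, the bases $p$ and $m$ are constructed in [M2, §4.2]; see also Sanchez [Sa].
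* **Free case.** For the free Hopf monoid on a cocommutative comonoid, a $p$-basis comes from the Hoffman–Newman–Radford isomorphisms of Aguiar and Mahajan [AM3]. Diaconis, Pang and Ram [DPR] apply the Eulerian idempotent to the generators of graded Hopf algebras that are polynomial, or free and cocommutative.
* **Between these cases.** Penaguiao [Pe, §3] proved that in a cocommutative linearized Hopf monoid, factorization into atoms is unique up to commutation of factors. Lauve and Lazzeroni [LL1, LL2] construct Hopf monoids interpolating between free and free commutative ones.

I know of no previous basis theorem or isomorphism classification for general cocommutative linearized Hopf monoids. The results below cover a larger class.

### 1.3 New results

The first step extends Penaguiao's factorization theorem to arbitrary coproducts.

**Theorem 1.** *Let $P$ be a multiplicative basis of a Hopf monoid. Every element of $P$ is a product of atoms. Any two such factorizations are related by swaps of adjacent commuting atoms.*

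Thus $\lambda\in P[I]$ has a well-defined number of factors, its *length*. The underlying sets of the factors form a partition $\operatorname{sh}(\lambda)$ of $I$. If $S$ is a union of blocks of $\operatorname{sh}(\lambda)$, let $\lambda_S$ be the product, in order, of the factors lying in $S$. Put
$$\mu(\lambda)=\prod_{B\in\operatorname{sh}(\lambda)}(-1)^{|B|-1}(|B|-1)!.$$

For a sequence $F=(F_1,\dots,F_k)$ of disjoint sets with union $I$, let $R_F=\nabla_F\Delta_F$ be the iterated coproduct followed by the iterated product. Write $F\vDash I$ if all $F_i$ are nonempty, and put $\ell(F)=k$. The Eulerian operator on $H[I]$, for $I\ne\varnothing$, is
$$\pi=\sum_{F\vDash I}\frac{(-1)^{\ell(F)-1}}{\ell(F)}\,R_F .$$

**Theorem 2 (main theorem).** *Let $H$ be any Hopf monoid with a multiplicative basis $P$. The following are equivalent.*

*(i) $H$ is cocommutative.*

*(ii) $H$ has a basis $(p_\lambda)_{\lambda\in P}$ satisfying*
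$$p_\alpha p_\beta=p_{\alpha\beta},\qquad
\Delta_{S,T}(p_\lambda)=\begin{cases}p_{\lambda_S}\otimes p_{\lambda_T}&\text{if $S$ is a union of blocks of }\operatorname{sh}(\lambda),\\0&\text{otherwise.}\end{cases}\tag{P}$$

*(iii) $H$ has a basis $(x_\lambda)_{\lambda\in P}$, with $x_\lambda=\mu(\lambda)\lambda+(\text{terms of greater length})$, satisfying*
$$x_\alpha x_\beta=x_{\alpha\beta},\qquad \Delta_{S,T}(x_\gamma)=\sum d^\gamma_{\alpha\beta}\,x_\alpha\otimes x_\beta.\tag{E}$$

*Suppose these conditions hold. Then the following are also true.*

*(a) For a factorization $\lambda=a_1\cdots a_k$ into atoms, put $p_\lambda=\pi(a_1)\cdots\pi(a_k)$. This is independent of the factorization and gives a basis satisfying (P). Write $\gamma=\sum_\lambda c_{\gamma\lambda}p_\lambda$ and put*
$$e_\gamma=\sum_\lambda c_{\gamma\lambda}\,\mu(\lambda)\,p_\lambda,\qquad h_\gamma=\sum_\lambda c_{\gamma\lambda}\,|\mu(\lambda)|\,p_\lambda .$$
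*Then $e$ and $h$ are bases satisfying (E), and $e_\gamma\mapsto h_\gamma$ is an involutive automorphism of $H$.*

*(b) Suppose $H$ is finite-dimensional, and define a basis $m$ by $p_\lambda=\sum_\gamma c_{\gamma\lambda}m_\gamma$. Let $\nabla^\vee$ and $\Delta^\vee$ be the adjoints of $\Delta$ and $\nabla$ for the form in which $p$ is orthonormal. Then*
$$\nabla^\vee_{S,T}(m_\alpha\otimes m_\beta)=\sum_\gamma d^\gamma_{\alpha\beta}m_\gamma,\qquad
\Delta^\vee_{S,T}(m_\lambda)=\begin{cases}m_\alpha\otimes m_\beta&\text{if }\lambda=\alpha\beta,\ \alpha\in P[S],\ \beta\in P[T],\\0&\text{otherwise.}\end{cases}\tag{M}$$
*Moreover, $(\nabla^\vee,\Delta^\vee)=(\nabla,\Delta)$ if and only if $H$ is commutative.*

*(c) Under the hypotheses of Marberg's theorem, these are his four bases.*

The hypotheses cannot be weakened. A basis satisfying (P) or (E) is itself multiplicative, and each of (ii) and (iii) forces cocommutativity.

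The adjoint operations in (b) are also unavoidable. Since $d^\gamma_{\alpha\beta}=d^\gamma_{\beta\alpha}$, Marberg's product rule for $m$ can hold in $H$ itself only if $H$ is commutative. In general $m$ belongs to the dual Hopf monoid, just as monomial quasisymmetric functions belong to the dual of the noncommutative symmetric functions.

To state the classification, call the relabelling class of an atom its *type*. Write $a\sim b$ if copies of the atoms $a,b$ on disjoint sets commute. By naturality this is a symmetric relation on types. The relation $a\sim a$ may or may not hold.

Identify two types when they are related to exactly the same types. The classes are the vertices of a graph $\Gamma$, with loops allowed and adjacency induced by $\sim$. This graph is *reduced*: distinct vertices have distinct neighbourhoods. Label each vertex $v$ by the vector species $V_v$ spanned by the atoms whose types lie in $v$. An isomorphism of such *decorated graphs* is a graph isomorphism under which corresponding labels are isomorphic vector species.

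**Theorem 3.** *Two Hopf monoids with multiplicative bases are isomorphic as monoids if and only if their decorated graphs are isomorphic. If both are cocommutative, this holds if and only if they are isomorphic as Hopf monoids.*

*Every reduced graph, labelled by nonzero species of permutation representations that vanish on $\varnothing$, arises from a cocommutative Hopf monoid with a multiplicative basis.*

The isomorphisms here need not preserve the bases. In particular, the decorated graph does not depend on the choice of $P$.

The next theorem removes commutativity from [M1, Theorem 4.3].

**Theorem 4.** *Up to isomorphism, pairs $(H,P)$ with $P$ strongly linearized correspond bijectively to triples $(Q,\delta,\sim)$ of the following kind:*

* *$Q$ is a set species with $Q[\varnothing]=\varnothing$;*
* *$\delta_{S,T}:Q[S\sqcup T]\to Q[S]\times Q[T]$, for $S,T\neq\varnothing$, is a natural coassociative family of maps;*
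* *$\sim$ is a symmetric relation on types that is hereditary: if $a\sim b$ and $\delta_{S,T}(a)=(a',a'')$, then $a'\sim b$ and $a''\sim b$.*

Finally, Marberg's paper ends with the problem, due to Rosas and Sagan [RS], of finding a Schur basis for the algebra $\mathrm{NCSym}$ of symmetric functions in noncommuting variables. Aliniaeifard, Li and van Willigenburg [ALW] constructed one, which is not equivariant. Cho and Jin [CJ] constructed an equivariant one and noted that positivity of ordinary products fails for their family. We show that no equivariant construction can avoid this.

Let $\rho:\mathrm{NCSym}\to\mathrm{Sym}$ be the map that lets the variables commute. The group $S_n$ acts in degree $n$ by permuting positions in monomials.

**Theorem 5.** *Over $\mathbb R$, there is no homogeneous basis $(s_\Lambda)$ of $\mathrm{NCSym}$, indexed by set partitions, with all three of these properties:*

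1. *$\sigma s_\Lambda=s_{\sigma\Lambda}$ for all permutations $\sigma$;*
2. *$\rho(s_\Lambda)$ is a nonzero multiple of the Schur function indexed by the block sizes of $\Lambda$;*
3. *products of basis elements are nonnegative combinations of basis elements.*

*The conditions already conflict in degrees at most five.*

## 2. Factorization

Iterating the compatibility axiom gives, for elements $x_i\in H[A_i]$ on disjoint sets,
$$\Delta_{S,T}(x_1\cdots x_k)=\Delta_{S\cap A_1,T\cap A_1}(x_1)\cdots\Delta_{S\cap A_k,T\cap A_k}(x_k),\tag{1}$$
where tensors are multiplied componentwise. The same holds for iterated coproducts. If $S$ is a union of some of the $A_i$, this becomes
$$\Delta_{S,T}(x_1\cdots x_k)=\prod_{A_i\subseteq S}x_i\ \otimes\prod_{A_i\subseteq T}x_i,\tag{2}$$
with both products in their original order. In particular $\Delta_{S,T}\nabla_{S,T}=\mathrm{id}$, so $\nabla_{S,T}$ is injective.

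**Proof of Theorem 1.** Factorizations exist by induction on the size of the underlying set. Suppose that
$$\lambda=a_1\cdots a_k=b_1\cdots b_l,\qquad a_i\in Q[A_i],\quad b_j\in Q[B_j].$$
Fix $j$, put $S=B_j$, and let $T$ be its complement. By (2), $\Delta_{S,T}(\lambda)=b_j\otimes\beta$ for some $\beta\in P[T]$. Applying (1) to the other factorization shows that $b_j$ lies in the subspace
$$H[S\cap A_1]\cdots H[S\cap A_k].$$
This subspace is spanned by the products $\alpha_1\cdots\alpha_k$ with $\alpha_i\in P[S\cap A_i]$. These products belong to the basis $P[S]$, so $b_j$ is one of them. Since $b_j$ is an atom, only one set $S\cap A_i$ is nonempty.

Hence each $B_j$ lies in some $A_i$. By symmetry, the partitions $\{A_i\}$ and $\{B_j\}$ coincide. If $A_i=B_j$, then (2) gives an equality $a_i\otimes\alpha=b_j\otimes\beta$ of basis tensors, so $a_i=b_j$. The second factorization is therefore a rearrangement of the first.

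Suppose $a_i$ and $a_j$ occur in opposite orders in the two factorizations. Taking $S=A_i\cup A_j$ in (2) gives $a_ia_j=a_ja_i$. One ordering can be sorted into the other by adjacent swaps involving only such inverted pairs. ∎

Now let $Q$ be any set species with $Q[\varnothing]=\varnothing$, and let $\sim$ be a symmetric relation on its types. Let $M(Q,\sim)[I]$ be the set of words $a_1\cdots a_k$ of $Q$-structures whose underlying sets partition $I$, modulo swaps of adjacent letters $a\sim b$. Under concatenation, this is the species version of a Cartier–Foata monoid [CF].

Theorem 1 says that $P\cong M(Q,\sim)$. This gives the following universal property.

> **(U)** Let $f$ be a natural map from $Q$ to a monoid in vector species. Suppose $f(a)f(b)=f(b)f(a)$ for all atoms $a\sim b$ on disjoint sets. Then $f$ extends uniquely to a morphism of monoids on $H$.

## 3. Proof of the main theorem

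The idea of replacing each generator $a$ by $\pi(a)$ is classical in the free and commutative cases; see for example [DPR]. In general one must show that this replacement preserves the relations. Theorem 1 identifies the relations, and the next lemma shows that they are preserved.

**Lemma 6.** *In any Hopf monoid, suppose $x\in H[A]$ and $y\in H[B]$ commute, where $A,B$ are disjoint and nonempty. Then $R_F(x)$ commutes with $y$ for every $F\vDash A$. Consequently $\pi(x)$ commutes with $\pi(y)$.*

*Proof.* Write $\Delta_F(x)=\sum x_1\otimes\cdots\otimes x_k$, and put
$$z_i=\sum x_1\cdots x_i\;y\;x_{i+1}\cdots x_k\qquad(0\le i\le k).$$
For $1\le i\le k$, let $G_i$ be obtained from $F$ by replacing $F_i$ with $F_i\cup B$. Compatibility gives $R_{G_i}(xy)=z_i$ and $R_{G_i}(yx)=z_{i-1}$. Hence
$$yR_F(x)=z_0=z_1=\cdots=z_k=R_F(x)y .$$
It follows that $\pi(x)$ commutes with $y$. Applying this conclusion to the pair $y,\pi(x)$ proves the last assertion. ∎

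An element of $H[I]$, with $I\neq\varnothing$, is *primitive* if it is killed by every $\Delta_{S,T}$ with $S,T\neq\varnothing$. The next lemma is standard [AM2]; we include a proof.

**Lemma 7.** *If $H$ is cocommutative, then $\pi(x)$ is primitive for every $x\in H[I]$ with $I\ne\varnothing$.*

*Proof.* For a positive integer $t$, let $\Psi_t$ be the sum of $R_F$ over all sequences $F$ of $t$ disjoint, possibly empty, sets with union $I$. Deleting empty sets does not change $R_F$. Therefore
$$\Psi_t=\sum_{F\vDash I}\binom t{\ell(F)}R_F .$$
This is a polynomial in $t$ with constant term $0$ and linear coefficient $\pi$.

Compatibility, coassociativity and cocommutativity give
$$\Delta_{S,T}R_F=(R_{F\cap S}\otimes R_{F\cap T})\Delta_{S,T},$$
where $F\cap S=(F_1\cap S,\dots,F_t\cap S)$. Summing over $F$ gives $\Delta_{S,T}\Psi_t=(\Psi_t\otimes\Psi_t)\Delta_{S,T}$. When $S$ and $T$ are nonempty, the right side is a polynomial divisible by $t^2$. Thus $\Delta_{S,T}\pi=0$. ∎

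### (i) implies (a), (ii) and (iii)

By Lemma 6 and (U), the map $a\mapsto\pi(a)$ extends to a monoid endomorphism $\Phi$ of $H$. Thus $p_\lambda=\Phi(\lambda)$ is well defined, and $p_\alpha p_\beta=p_{\alpha\beta}$.

If $F\vDash I$ has at least two blocks, the image of $R_F$ lies in the span of basis elements of length at least two. So for an atom $a$, the difference $\pi(a)-a$ lies in that span. Length is additive, and hence
$$p_\lambda=\lambda+(\text{terms of greater length}).\tag{3}$$
Lengths in $P[I]$ are at most $|I|$, so $\Phi-\mathrm{id}$ is nilpotent on $H[I]$. Therefore $p$ is a basis, even when $H[I]$ is infinite-dimensional.

Apply (1) to $\pi(a_1)\cdots\pi(a_k)$. If some block of $\operatorname{sh}(\lambda)$ meets both $S$ and $T$, the result is zero by Lemma 7. Otherwise it is $p_{\lambda_S}\otimes p_{\lambda_T}$ by (2). This proves (P).

Let $w$ be one of $\mu$, $|\mu|$ and $\mu/|\mu|$, and define $\theta_w(p_\lambda)=w(\lambda)p_\lambda$. The scalar $w(\lambda)$ is nonzero and is a product over the blocks of $\operatorname{sh}(\lambda)$. By (P), $\theta_w$ is therefore an automorphism of the Hopf monoid $H$.

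We have $e_\gamma=\theta_\mu(\gamma)$ and $h_\gamma=\theta_{|\mu|}(\gamma)$. So both families are bases satisfying (E), and the involution $\theta_{\mu/|\mu|}$ exchanges them. Finally, (3) shows that $e_\gamma=\mu(\gamma)\gamma+(\text{terms of greater length})$, which gives (iii).

### (ii) implies (i)

The coproduct formula in (P) is symmetric in $S$ and $T$.

### (iii) implies (i)

By (E), the linear map $\theta:\lambda\mapsto x_\lambda$ commutes with the coproduct. We prove cocommutativity on $H[I]$ by induction on $n=|I|$. Only decompositions $I=S\sqcup T$ into nonempty sets need attention, so assume $n\geq2$. Let $\tau$ exchange the two tensor factors, and put
$$D=\Delta_{S,T}-\tau\Delta_{T,S}.$$
By (1) and induction, $D$ kills every basis element that is not an atom.

Let $a\in Q[I]$. Since $D\theta=(\theta\otimes\theta)D$, and $\theta(a)-\mu(a)a$ is a combination of non-atoms,
$$(\theta\otimes\theta)D(a)=\mu(a)D(a).$$
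Suppose $D(a)\ne0$. Choose a basis tensor $\alpha\otimes\beta$ occurring in it with least total length $k$. Comparing the coefficients of this tensor gives
$$\mu(\alpha)\mu(\beta)=(-1)^{n-1}(n-1)!.$$
For $n=2$ this says $1=-1$. For $n\ge3$, let $n_1,\dots,n_k$ be the block sizes of $\alpha$ and $\beta$ together. Since $k\ge2$,
$$|\mu(\alpha)\mu(\beta)|=\prod_i(n_i-1)!\le(n-k)!<(n-1)!.$$
Both cases are contradictions in characteristic zero. Hence $D=0$.

### Proof of (b)

We have $\langle p_\lambda,\gamma\rangle=c_{\gamma\lambda}$, so $m$ is the basis dual to $P$. Hence
$$\langle\nabla^\vee_{S,T}(m_\alpha\otimes m_\beta),\gamma\rangle=d^\gamma_{\alpha\beta},\qquad
\langle\Delta^\vee_{S,T}(m_\lambda),\alpha\otimes\beta\rangle=\langle m_\lambda,\alpha\beta\rangle .$$
Together with the injectivity of $\nabla_{S,T}$, these identities give (M).

In the same way, $\Delta^\vee_{S,T}(p_\lambda)$ is $p_\alpha\otimes p_\beta$ if $\lambda=\alpha\beta$ with $\alpha\in P[S]$ and $\beta\in P[T]$, and is zero otherwise. If $H$ is commutative, such an expression exists exactly when $S$ is a union of blocks of $\operatorname{sh}(\lambda)$. Then (P) gives $\Delta^\vee=\Delta$, and taking adjoints gives $\nabla=\nabla^\vee$. Conversely, $\nabla^\vee$ is commutative because $\Delta$ is cocommutative.

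### Proof of (c)

The operator $\pi$ is the logarithm of the identity in the convolution algebra of $H$. Exponentiating gives, on $H[I]$ with $I\neq\varnothing$,
$$\mathrm{id}=\sum_{F\vDash I}\frac1{\ell(F)!}\nabla_F(\pi\otimes\cdots\otimes\pi)\Delta_F .$$
If $P$ is strongly linearized and $a\in Q[I]$, then $\Delta_F(a)$ is a tensor of atoms. Therefore
$$a=\sum_{F\vDash I}\frac1{\ell(F)!}\,p_{R_F(a)}.\tag{4}$$

Now assume also that $H$ is commutative. Then $R_F$ depends only on the underlying set partition $X$ of $F$, and (4) becomes $a=\sum_Xp_{R_X(a)}$. Multiplying over the factors of $\gamma\in P$ gives
$$\gamma=\sum_{X\text{ refining }\operatorname{sh}(\gamma)}p_{R_X(\gamma)}.$$

In Marberg's partial order, $\lambda\preceq\gamma$ means that $\lambda=R_Y(\gamma)$ for some partition $Y$. Replacing $Y$ by its common refinement with $\operatorname{sh}(\gamma)$ does not change $R_Y(\gamma)$. Also, $R_X(\gamma)$ has shape $X$ whenever $X$ refines $\operatorname{sh}(\gamma)$. So each $\lambda\preceq\gamma$ occurs exactly once in the sum.

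Thus $c_{\gamma\lambda}$ is $1$ if $\lambda\preceq\gamma$, and $0$ otherwise. With these coefficients, our defining equations are those of [M1, §4.3], in the form given there by Lemmas 4.5 and 4.6. This completes the proof of Theorem 2. ∎

## 4. Proof of the classification theorem

### The decorated graph determines the structure

Suppose $H$ and $H'$ have isomorphic decorated graphs, with vertex bijection $v\mapsto v'$. Choose isomorphisms $\varphi_v:V_v\to V'_{v'}$.

If $u$ and $v$ are adjacent, then elements of $V'_{u'}$ and $V'_{v'}$ on disjoint sets commute. By (U), the maps $\varphi_v$ extend to a monoid morphism $\varphi:H\to H'$. Their inverses extend to its inverse.

Suppose both Hopf monoids are cocommutative. Let $\Phi$ and $\Phi'$ be their monoid automorphisms $\lambda\mapsto p_\lambda$. The monoid isomorphism $\Phi'\varphi\Phi^{-1}$ sends the primitive generators $p_a$ to primitive elements. By (1), it also preserves the coproduct.

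### The monoid determines the decorated graph

Let $H_+^k$ be the span of all products of $k$ elements on nonempty sets. It depends only on the monoid, and it is spanned by the elements of $P$ of length at least $k$. Thus
$$V:=H_+/H_+^2\cong\bigoplus_vV_v .$$
For disjoint nonempty sets $A,B$, the commutator induces a bilinear map
$$V[A]\times V[B]\longrightarrow(H_+^2/H_+^3)[A\sqcup B].$$
If $x=\sum x_aa$ and $y=\sum y_bb$, then $[x,y]=\sum x_ay_b(ab-ba)$. By Theorem 1, different pairs $(a,b)$ contribute different basis elements. So $[x,y]=0$ exactly when every atom occurring in $x$ commutes with every atom occurring in $y$.

For a vector subspecies $W\subseteq V$, define
$$W^\perp[B]=\{y\in V[B]:[x,y]=0\text{ for all }A\text{ disjoint from }B\text{ and all }x\in W[A]\}.$$
Call subspecies of this form *closed*. This notion depends only on the monoid.

For a set $K$ of vertices, let $N(K)$ be its set of common neighbours, and put $V_K=\bigoplus_{v\in K}V_v$. Any element of $W$ can be relabelled to avoid $B$. The description of vanishing commutators therefore gives $W^\perp=V_{N(K)}$, where $K$ is the set of vertices on which $W$ has nonzero projection. Every $K$ occurs, by taking $W=V_K$. So the closed subspecies are exactly the $V_L$ with $L$ of the form $N(K)$. Call these sets $L$ closed as well.

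The smallest closed set containing a vertex $v$ is $\bar v=N(N(v))$, and $N(\bar v)=N(v)$. Since $\Gamma$ is reduced, $\bar u=\bar v$ implies $u=v$. A vertex $v$ of a closed set $L$ lies in a smaller closed set exactly when $\bar v\ne L$. Consequently
$$V_L\Big/\sum_{L'\subsetneq L,\ L'\text{ closed}}V_{L'}\ \cong\ \begin{cases}V_v&\text{if }L=\bar v\text{ for some vertex }v,\\0&\text{otherwise.}\end{cases}$$
Thus the vertices correspond to the closed subspecies for which this quotient is nonzero, and the quotient is the label. Finally, $u$ is adjacent to $v$ exactly when $\bar u\subseteq N(v)$, that is, when $V_{\bar u}\subseteq(V_{\bar v})^\perp$. This reconstructs the decorated graph from the monoid.

### Realization

Given a reduced decorated graph as in Theorem 3, choose a basis $Q_v$ of each $V_v$. Put $Q=\bigsqcup_vQ_v$, and let $\sim$ be induced by adjacency.

On $\mathbb KM(Q,\sim)$, define $\Delta_{S,T}(\lambda)=\lambda_S\otimes\lambda_T$ when $S$ is a union of underlying sets of letters of $\lambda$, and $0$ otherwise. Passing to subwords respects the allowed swaps, so this is well defined. It is coassociative, cocommutative and compatible with concatenation. The resulting Hopf monoid has the given decorated graph. This proves Theorem 3. ∎

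## 5. Linearized Hopf monoids

**Proof of Theorem 4.** Given $(H,P)$, let $\delta$ be the restriction of $\Delta$ to atoms. Suppose $ab=ba$, where $a\in Q[S\sqcup T]$, $b\in Q[B]$ and $\delta_{S,T}(a)=(a',a'')$. Applying $\Delta_{S\sqcup B,T}$ gives $a'b\otimes a''=ba'\otimes a''$, so $a'\sim b$. Applying $\Delta_{S,T\sqcup B}$ gives $a''\sim b$. Thus $\sim$ is hereditary. The triple determines the product by Theorem 1, and the coproduct by (1).

Conversely, take a triple as in the theorem. Extend $\delta$ by $\delta_{A,\varnothing}(a)=(a,1)$ and $\delta_{\varnothing,A}(a)=(1,a)$. For letters $a_i\in Q[A_i]$, define
$$\Delta_{S,T}(a_1\cdots a_k)=a_1'\cdots a_k'\otimes a_1''\cdots a_k'',\qquad(a_i',a_i'')=\delta_{S\cap A_i,T\cap A_i}(a_i).$$
If $a_i\sim a_{i+1}$, then heredity and symmetry show that $a_i'$ commutes with $a_{i+1}'$, and $a_i''$ with $a_{i+1}''$. So the formula is well defined on $M(Q,\sim)$.

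It is compatible with the product by construction, and coassociative because it is so on letters. Hence $M(Q,\sim)$ is a strongly linearized basis of a Hopf monoid with the given triple. ∎

**Example: between set compositions and set partitions.** Let $Q$ have exactly one structure on each nonempty set, so that types are positive integers. A hereditary symmetric relation is then a symmetric order ideal $D\subseteq\mathbb Z_{>0}^2$, that is, a possibly infinite self-conjugate Young diagram.

The corresponding Hopf monoid $\Sigma_D$ is spanned by set compositions, where adjacent blocks of sizes $i,j$ may be swapped if $(i,j)\in D$. The two extreme choices give set compositions and set partitions. For $D=\{(i,j):\min(i,j)<r\}$, compare the interpolation in [LL1].

Theorem 2 applies to every $\Sigma_D$, while Marberg's theorem applies only to $D=\mathbb Z_{>0}^2$. The $\Sigma_D$ are pairwise non-isomorphic by Theorem 3, because each label $V_v$ determines the set of integers $v$.

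For $D=\varnothing$, the Hopf algebra of $S_n$-coinvariants is free on the primitive elements $p_n$ indexed by one-block compositions. Formula (4) gives
$$\sum_{n\ge0}\frac{h_n}{n!}t^n=\exp\sum_{n\ge1}\frac{p_n}{n}t^n,\qquad
\sum_{n\ge0}\frac{e_n}{n!}t^n=\exp\sum_{n\ge1}(-1)^{n-1}\frac{p_n}{n}t^n .$$
So $p_n,h_n,e_n$ become the noncommutative symmetric functions $\Phi_n$, $n!\,S_n$ and $n!\,\Lambda_n$ of [GKLLRT].

**Example: posets.** Even among commutative linearized Hopf monoids, Theorem 2 covers cases that no change of basis brings under Marberg's hypotheses. Let $H$ be spanned by posets, with disjoint union as product and restriction to induced subposets as coproduct.

The atoms of any multiplicative basis give a basis of $H_+/H_+^2$, which is the species spanned by connected posets. On this species, the transposition $(1\,2)$ has trace zero in degree two and positive trace in degree three. It therefore fixes no atom on $\{1,2\}$, but fixes some atom $a$ on $\{1,2,3\}$.

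If the basis were strongly linearized, the first factor of $\Delta_{\{1,2\},\{3\}}(a)$ would be a fixed atom on $\{1,2\}$. Thus $H$ has no strongly linearized basis.

Marberg [M2, Theorem H] characterized which strongly self-dual Hopf monoids are linearizable by the existence of a suitable partial order. These Hopf monoids are commutative and cocommutative and have multiplicative bases, so the following simpler criterion applies to them.

**Corollary 8.** *Let $H$ be commutative and cocommutative, with a multiplicative basis and with $H_+\neq0$. Then $H$ has a linearized basis if and only if $H[\{1\}]\ne0$.*

*Proof.* For necessity, split one point off an element of a linearized basis.

For sufficiency, choose an atom $x$ on one point. Let $x^S$ be the product of its copies on the points of $S$. For an atom $a\in Q[A]$, put $a|_S=a$ if $A\subseteq S$, and $a|_S=x^{S\cap A}$ otherwise. Extend this multiplicatively to $P$.

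Then $(\lambda|_S)|_T=\lambda|_T$ for $T\subseteq S$. So $\Delta'_{S,T}(\lambda)=\lambda|_S\otimes\lambda|_T$ defines a cocommutative linearized Hopf structure on the same monoid. By Theorem 3, it is isomorphic to $H$. ∎

## 6. Proof of Theorem 5

Let $\Pi$ be the Hopf monoid of set partitions. We use the following facts from [RS] and [M1, §5.2]. The degree $n$ part of $\mathrm{NCSym}$ is the $S_n$-module $\Pi[\{1,\dots,n\}]$. Its product is the species product after shifting the labels of the second factor.

Write $p_B,e_B,h_B$ for the elements indexed by the one-block partition of $B$. Then $p_\Lambda=\prod_{B\in\Lambda}p_B$. For $|B|=n$,
$$e_B=\sum_\Lambda\mu(\Lambda)p_\Lambda,\qquad h_B=\sum_\Lambda|\mu(\Lambda)|p_\Lambda,\qquad \rho(e_B)=n!\,s_{1^n},\qquad\rho(h_B)=n!\,s_n,$$
where the sums run over the partitions of $B$.

Suppose a basis as in Theorem 5 exists. By property 1, it extends by relabelling to all finite sets, and property 3 then holds for every species product. Let $W_\nu$ be the span of the $s_\Lambda$ with block sizes $\nu$. All these $s_\Lambda$ have the same image under $\rho$. We make two observations.

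**(A)** *The space $W_\kappa W_{\kappa'}$ lies in the sum of those $W_\nu$ for which $s_\nu$ occurs in $s_\kappa s_{\kappa'}$.* To see this, apply $\rho$ to a product of basis elements. If $s_\nu$ does not occur, the coefficients of the basis elements with block sizes $\nu$ sum to zero. They are nonnegative, so they all vanish.

**(B)** *We have $e_B\in W_{1^n}$ and $h_B\in W_n$.* Both elements are invariant under permutations of $B$, so they are combinations of orbit sums of the basis. Applying $\rho$ shows which orbit sum occurs.

**Degree four.** By (A), (B) and Pieri's rule,
$$h_{12}e_{34}+e_{12}h_{34}=2(p_1p_2p_3p_4-p_{12}p_{34})$$
lies in $W_{31}\oplus W_{211}$. Subtracting a relabelled copy shows that
$$z=p_{12}p_{34}-p_{13}p_{24}$$
also lies in this sum.

The normal Klein four-subgroup of $S_4$ fixes $z$. It acts transitively on the four set partitions with block sizes $(3,1)$. So the $W_{31}$-component of $z$ is a multiple of the corresponding orbit sum. Since $\rho(z)=0$, that component vanishes. Hence $z\in W_{211}$.

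**Degree five.** In $\Pi[\{1,\dots,5\}]$, let
$$U=W_{41}\oplus W_{311}\oplus W_{221}\oplus W_{2111}\oplus W_{11111}.$$
Its codimension is $\dim W_5+\dim W_{32}=1+10=11$. By (A), (B) and Pieri's rule, $U$ contains all relabellings of
$$e_{12345},\qquad e_{1234}\,p_5,\qquad e_{123}\,\Pi[\{4,5\}],\qquad z\,p_5,\qquad h_{123}\,e_{45}.$$
We show that these relations force the codimension to be at most $6$.

The element $e_B$ is a nonzero multiple of $p_B$ plus terms indexed by finer partitions. So the first three families show that the quotient by $U$ is spanned by the classes of the $p_\Lambda$ whose blocks all have size at most two.

By the fourth family, the class of a $p_\Lambda$ with block sizes $(2,2,1)$ depends only on its singleton. These classes and the class of $p_1p_2p_3p_4p_5$ therefore span a subspace $Z$ of dimension at most $6$.

It remains to consider the ten classes $y_{ij}$, where $\{i,j\}$ is the only block of size two. The space $U$ contains
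$$\tfrac12(h_{123}-e_{123})e_{45}=(p_{12}p_3+p_{13}p_2+p_{23}p_1)(p_4p_5-p_{45}).$$
Thus $t_{ijk}:=y_{ij}+y_{ik}+y_{jk}$ lies in $Z$ for every triple $\{i,j,k\}$. Direct expansion gives
$$6y_{12}=2(t_{123}+t_{124}+t_{125}+t_{345})-(t_{134}+t_{135}+t_{145}+t_{234}+t_{235}+t_{245}).$$
By symmetry, every $y_{ij}$ lies in $Z$. So the quotient has dimension at most $6$, contradicting its dimension $11$. ∎
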